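\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.55cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Fa}{\mathcal F}
\newcommand{\Ga}{\mathcal G}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Ia}{\mathcal I}
\newcommand{\Ka}{\mathcal K}
\newcommand{\Na}{\mathcal N}
\newcommand{\Wa}{\mathcal W}
\newcommand{\Xa}{\mathcal X}
\newcommand{\Ya}{\mathcal Y}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\WW}{\mathbb W}
\newcommand{\bd}{\overleftarrow{d}}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title{Backward Smoothing Diffusions for Degenerate and Singular Filters}
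\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nonlinear smoother is known to be the law of a backward diffusion started from the filter, provided the filter has a bounded positive density with bounded gradient. We find the exact condition under which the signal and its driving noise admit such a representation with a drift of finite energy: the stochastic flow must send the filter at the earlier time to a measure that is absolutely continuous with respect to the filter at the later time. The drift is then a logarithmic derivative of the filter along the diffusion vector fields. The backward equation is uniquely solvable in law and generates the whole conditional path. The condition does not involve the sensor, and the noises may be correlated. It holds for Lipschitz coefficients, however degenerate, as soon as the filter has a density at the earlier time. For real-analytic coefficients with bounded derivatives it holds at positive times for every initial law. It can fail for $C^\infty$ coefficients: we construct a planar diffusion whose present state determines its entire past with probability arbitrarily close to one.
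\end{abstract}

\medskip\noindent{\small\textbf{Keywords}: Nonlinear filtering and smoothing; time reversal; degenerate diffusions; stochastic flows; enlargement of filtrations; differentiable measures; Malliavin calculus.}

\medskip\noindent{\small\textbf{Mathematics Subject Classification}: 60G35; 60J60; 60H07; 93E11; 93E14.}

\section{Introduction}

We study a signal $X_t\in\RR^m$ and an observation $Y_t\in\RR^n$, $0\le t\le T$, governed by the It\^o equations
\begin{equation}\label{model}
\left\{
\begin{array}{rcl}
dX_t&=&a_t(X_t)\,dt+\sigma_t(X_t)\,dW_t+\rho_t(X_t)\,dY_t,\\
dY_t&=&b_t(X_t)\,dt+dV_t,\qquad Y_0=0.
\end{array}
\right.
\end{equation}
Here $(W,V)$ is a Brownian motion in $\RR^d\times\RR^n$, independent of $X_0$, and the law of $X_0$ is arbitrary. The coefficient $\rho$ correlates the signal with the observation noise. When $\rho=0$, an invertible covariance $\beta_t$ for the observation noise reduces to (\ref{model}) on replacing $Y$ by $\int\beta_t^{-1/2}dY_t$.

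Throughout, $a,\sigma,\rho$ are continuous, and Lipschitz in $x$ uniformly in $t$. The sensor $b$ is Borel and locally bounded. We call the model \emph{smooth} if $a,\sigma,\rho$ are $C^\infty$ in $(t,x)$ and their $x$-derivatives of each positive order are bounded. This asks nothing more of $b$.

We construct the model from a reference probability $\PP_0$ under which $X_0,W,Y$ are independent and $W,Y$ are Brownian motions. We set
$$
\PP=Z_T\,\PP_0,\qquad Z_t=\exp\Big(\int_0^tb_u(X_u)'\,dY_u-\frac12\int_0^t|b_u(X_u)|^2\,du\Big),
$$
and assume $\EE_0(Z_T)=1$. This is automatic if $b$ is bounded. It is also automatic if $\rho=0$, since $X$ and $Y$ are then independent under $\PP_0$. The measures $\PP$ and $\PP_0$ are equivalent.

Let $\Ya_t=\sigma(Y_u,\,u\le t)$. For $s\le t$, the smoother $\pi_{t,s}$ is the conditional law of $X_s$ given $\Ya_t$, and the filter is $\pi_t=\pi_{t,t}$. Classical treatments of nonlinear smoothing include \cite{AR,P82}. Our starting point is Theorem 2.1 of Anderson, Bishop, Del Moral and Palmier \cite{ABDP}. They take a smooth model with $\rho=0$ and a smooth sensor with bounded derivatives. They assume that $\pi_u$ has a positive density $p_u$, with $p_u$ and $\nabla p_u$ bounded uniformly on compact intervals of positive times. They then show that $\pi_{t,s}$ is the marginal of a backward diffusion started from $\pi_t$, with diffusion matrix $\alpha=\sigma\sigma'$ and drift
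\begin{equation}\label{classical}
p_u^{-1}\dv_{\alpha_u}(p_u)-a_u,\qquad \dv_{\alpha}(p)^j:=\sum_i\partial_{x_i}(\alpha^{ij}p).
\end{equation}
They point out that these bounds are not known for general unbounded sensors.

For $b=0$ and $\rho=0$ this is the problem of reversing a diffusion in time \cite{A}. Haussmann and Pardoux \cite{HP} assume a density with square integrable derivatives along the noise; see also \cite{P86,Q}. Millet, Nualart and Sanz \cite{MNS} assume a density at all positive times. They prove that the reversed process is a diffusion with locally integrable drift exactly when $\dv_\alpha(p)$ is locally integrable in space and time. F\"ollmer \cite{F} and Cattiaux, Conforti, Gentil and L\'eonard \cite{CCGL} allow singular drifts, but need finite entropy relative to a reference diffusion whose reversal is known. Elliott and Anderson \cite{EA} assume an integrability condition and a density on a moving submanifold. Walsh \cite{Wa} showed that a reversed semimartingale need not be a semimartingale.

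It is natural to ask whether the backward representation holds for every smooth model, with no hypothesis on the filter. Section~\ref{main} answers this question. Theorem~\ref{th1} gives a necessary and sufficient condition, and identifies the drift without assuming a density or any moment of the drift. Theorem~\ref{th2} verifies the condition whenever the filter has a density at one time, and for every initial law when the coefficients are analytic. Theorem~\ref{th3} shows that the answer for general smooth models is no. To our knowledge these results are new even without observations.

Section~\ref{tools} collects the tools and Section~\ref{proofs} contains the proofs. Reversing the driving noise in an enlarged filtration is an idea of \cite{EA,P86}. Our condition is a form of Jacod's absolute continuity hypothesis \cite{J}, and its link with drifts of finite energy is classical. The new step in Theorem~\ref{th1} is to identify a drift that may have no moments, by differentiating two weighted versions of the filter. Malliavin calculus was applied to time reversal in \cite{MNS} and to enlargement of filtrations in \cite{IPW}. We use it with a covariance matrix that need not be invertible. Densities on invariant submanifolds, under a finite generation condition related to the one we use, are studied in \cite{CCDO}.

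\subsection{Some notation}

We write $\mu(f)=\int f\,d\mu$, and $A'$ for the transpose of $A$. Lebesgue measure is $\lambda$, and Wiener measure on any path space is $\WW$. The columns of $\sigma$ and $\rho$ are $\sigma^k$ and $\rho^j$. For a vector field $U$ we put $\partial_Uf=\nabla f'\,U$.

The first equation of (\ref{model}) generates a stochastic flow of homeomorphisms $X_{u,t}$ of $\RR^m$, with $X_t=X_{u,t}(X_u)$ \cite[Section 4.5]{K}. It is a function of the increments of $W$ and $Y$ on $[u,t]$. We write its inverse as $X^{-1}_{u,t}(x;w,y)$, where $w$ stands for the path $W_\cdot-W_t$ and $y$ for the path of $Y$ on $[0,t]$. We fix a jointly Borel version that depends on $w$ only through its restriction to $[u,t]$.

All $\sigma$-fields are completed. Let $(\Fa_u)$ be the filtration of $(X_0,W,Y)$, and let $\Na_{u,v}$ be generated by the increments of $(W,Y)$ on $[u,v]$. Put
\begin{equation}\label{fields}
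\Ha_u=\sigma(X_u)\vee\Ya_u,\qquad
\Ga_{u,v}=\Ha_u\vee\Na_{u,v}=\Ha_v\vee\sigma(W_r-W_v,\ u\le r\le v).
\end{equation}
The last equality holds because the flow is invertible.

The word \emph{backward} refers to the time variable $t-u$. Thus $(\Ga_{u,t})_u$ is a backward filtration, and $\Wa$ is a backward Brownian motion if $\Wa_t-\Wa_u$ is a Brownian motion in the variable $t-u$. The corresponding It\^o integral is $\int_u^t\zeta_v\,\bd\Wa_v$. For continuous integrands it is the limit in probability of right-endpoint Riemann sums. We use $\bd W$ and $\bd Y$ for the same limits with $W$ and $Y$ as integrators.

Finally, let $\nu$ be a finite measure on $\RR^m$ and $U$ a Lipschitz vector field with flow $\phi_\epsilon$. Put $\nu^\epsilon(A)=\nu(\phi_\epsilon(A))$, and let $R^\nu_\epsilon$ be the density of the $\nu$-absolutely continuous part of $\nu^\epsilon$. The \emph{score of $\nu$ along $U$} is
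\begin{equation}\label{score}
\lim_{\epsilon\to0}\ \epsilon^{-1}\,(R^\nu_\epsilon-1),
\end{equation}
when this limit exists in $\nu$-measure and is finite. If $\nu$ has a positive density $p$ and $\dv(pU)$ is locally integrable, the score is $p^{-1}\dv(pU)$, by Lemma~\ref{lem-score}.

\section{Main results}\label{main}

Fix $0\le s<t\le T$. Let $\theta_u(x)\in\RR^d$ be a Borel function of $u$, $x$ and the observations up to time $u$. For a terminal point $x$ and an observation path $y$, consider the backward system
\begin{equation}\label{system}
w_u=\int_u^t\theta_v(\Xa_v)\,dv+\Wa_t-\Wa_u,\qquad \Xa_u=X^{-1}_{u,t}(x;w,y),\qquad s\le u\le t.
\end{equation}
A \emph{finite energy solution} consists of a backward filtration, a backward Brownian motion $\Wa$ and an adapted pair $(\Xa,w)$ satisfying (\ref{system}), with $\int_s^t|\theta_v(\Xa_v)|^2dv<\infty$ almost surely. The law of $w$ is then absolutely continuous with respect to $\WW$ (Lemma~\ref{lem-gir}), so for almost every $y$ the version of the flow does not matter. The form (\ref{system}) makes sense for Lipschitz coefficients and correlated noise. Its It\^o form is given in Corollary~\ref{cor-ito}.

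\begin{theo}\label{th1}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] Almost surely, the image of $\pi_s$ under the flow is absolutely continuous with respect to $\pi_t$:
\begin{equation}\label{D}
\pi_s\circ X_{s,t}^{-1}\ \ll\ \pi_t.\tag{D}
\end{equation}
\item[(ii)] In the backward filtration $(\Ga_{u,t})_{u\in[s,t]}$ there are a Brownian motion $\Wa$ and a progressive process $\vartheta$ such that, almost surely,
\begin{equation}\label{decomp}
W_u-W_t=\int_u^t\vartheta_v\,dv+\Wa_t-\Wa_u,\qquad\int_s^t|\vartheta_v|^2\,dv<\infty.
\end{equation}
\item[(iii)] For $du\otimes\PP$-almost every $(u,\omega)$, the filter $\pi_u$ has a score $\theta^k_u$ along each $\sigma^k_u$. For almost every value $(x,y)$ of $(X_t,Y)$, the conditional law of $(X_u,W_u-W_t)_{u\in[s,t]}$ given $(X_t,Y)=(x,y)$ is the law of a finite energy solution of (\ref{system}) with this $\theta$.
\end{enumerate}
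In that case $\vartheta_u=\theta_u(X_u)$. For any Borel version of the score and almost every $(x,y)$, all finite energy solutions of (\ref{system}) have the same law. Condition (\ref{D}) does not depend on the sensor $b$.
\end{theo}

The proof is in Section~\ref{pf1}. The theorem says that the whole smoothed trajectory is obtained by drawing $x$ from $\pi_t$ and solving (\ref{system}) with noise independent of the observations.

To state sufficient conditions for (\ref{D}), suppose for a moment that the model is smooth. Put
$$
J_u=\nabla X_{0,u}(X_0),\qquad C_u=\int_0^uJ_r^{-1}\alpha_r(X_r)\,(J_r^{-1})'\,dr .
$$
Let $c=\sum_U\partial_UU$, where $U$ runs over the columns of $\sigma$ and $\rho$. Write $[U,U_1]=\partial_UU_1-\partial_{U_1}U$. Let $\Ia$ be the smallest vector space of time-dependent vector fields that contains the $\sigma^k$ and is stable under the operations
$$
[\sigma^k,\,\cdot\,],\qquad[\rho^j,\,\cdot\,],\qquad\partial_t+[a-c/2,\,\cdot\,].
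$$
Let $\Ia(x)\subset\RR^m$ be the space of values of these fields at $(0,x)$. The equality $\Ia(x)=\RR^m$ is a parabolic H\"ormander condition at the single point $(0,x)$.

\begin{theo}\label{th2}
Condition (\ref{D}) holds in each of the following cases.
\begin{enumerate}
\item[(a)] $\pi_s\ll\lambda$ almost surely. In particular, (\ref{D}) holds for all $0\le s<t$ if $X_0$ has a density.
\item[(b)] The model is smooth, and $\rank C_s=\rank C_t=q(X_0)$ almost surely for some Borel function $q$.
\item[(c)] The model is smooth, $s>0$, and either $\Ia(X_0)=\RR^m$ almost surely, or $a,\sigma,\rho$ are real-analytic on a neighbourhood of $[0,T]\times\RR^m$. In the analytic case the law of $X_0$ is arbitrary.
\end{enumerate}
\end{theo}

Case (a) removes the positivity, boundedness and differentiability assumptions of \cite{ABDP}. In cases (b) and (c) the filter may be singular at all times. If (\ref{D}) holds for every $s>0$, the solutions are consistent by uniqueness. They have the conditional law of the signal, so they extend continuously to time $0$.

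Analyticity cannot be replaced by smoothness, whatever backward drift one allows.

\begin{theo}\label{th3}
For every $\varepsilon\in(0,1)$ there is a function $\varphi$ on $[0,1]\times\RR$, bounded with all its derivatives, such that the signal
\begin{equation}\label{example}
dX^1_t=dW_t,\qquad dX^2_t=\varphi(t,X^1_t)\,dt,\qquad X_0=0,
\end{equation}
has the following property. For each $t\in(0,1]$ there are a Borel set $E_t\subset\RR^2$ and a Borel map $\Gamma_t$ with
$$
\PP(X_t\in E_t)\ge1-\varepsilon,\qquad (X_u)_{u\le t}=\Gamma_t(X_t)\quad\text{almost surely on }\{X_t\in E_t\}.
$$
Consequently, for any sensor and any $0\le s<t\le1$, condition (\ref{D}) fails. Moreover, for almost every observation path, there is no continuous backward semimartingale $\Xa$ on $[s,t]$ such that each pair $(\Xa_u,\Xa_t)$ has the conditional law of $(X_u,X_t)$ given $\Ya_t$.
\end{theo}

Adding time as a third coordinate makes the example time-homogeneous. Theorems~\ref{th2} and~\ref{th3} are proved in Sections~\ref{pf2} and~\ref{pf3}.

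\subsection{Some consequences}

The first two corollaries are proved in Section~\ref{pfcor}. With Theorem~\ref{th2}(a), they contain the transport equation of \cite{ABDP}.

\begin{cor}\label{cor-transport}
If (\ref{D}) holds on $[s,t]$, it holds on $[s,u]$ for $s<u\le t$. Let $\Ka_{u,s}(x,\cdot)$ be the law of $\Xa_s$ when (\ref{system}) is started from $x$ at time $u$. Then $\pi_{t,s}=\pi_{t,u}\,\Ka_{u,s}$ almost surely.
\end{cor}

\begin{cor}\label{cor-ito}
Assume (\ref{D}) and that the model is smooth. Then $\Xa=X$ satisfies
\begin{equation}\label{ito}
\Xa_u=\Xa_t+\int_u^t(\sigma_v\theta_v+c_v-a_v)(\Xa_v)\,dv+\int_u^t\sigma_v(\Xa_v)\,\bd\Wa_v-\int_u^t\rho_v(\Xa_v)\,\bd Y_v .
\end{equation}
If $\rho=0$, equations (\ref{system}) and (\ref{ito}) have the same finite energy solutions. If moreover $\pi_v$ has a positive, locally Lipschitz density, the drift in (\ref{ito}) is (\ref{classical}).
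\end{cor}

With $b=0$ and $\rho=0$ the filter is the law of the signal. Theorem~\ref{th2} then gives a time reversal theorem without the integrability or entropy assumptions of \cite{CCGL,HP,MNS}.

\begin{cor}
Let the model be smooth, with $b=0$ and $\rho=0$. If $X_0$ has a density, then the reversed signal on $[0,t]$ is, in law, the unique finite energy solution of (\ref{ito}) started from $\Law(X_t)$. If the coefficients are real-analytic, the same holds on every $[s,t]$ with $s>0$, for any initial law.
\end{cor}

For a linear example, take $a_t(x)=A_tx$, $\sigma_t=\Sigma_t$, $b_t(x)=B_tx$ and $\rho=0$, with $A,\Sigma$ analytic and $X_0$ Gaussian. The filter is Gaussian, with mean $\widehat X_u$ and a possibly singular covariance $P_u$. It has a score along a constant vector $U$ exactly when $U\in\Ran P_u$. That score is $-U'P_u^{+}(x-\widehat X_u)$, where $P_u^+$ is the pseudo-inverse. Hence, at positive times, the drift in (\ref{ito}) is
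$$
-A_ux-\alpha_uP_u^{+}(x-\widehat X_u),
$$
which is the Rauch--Tung--Striebel drift with no controllability assumption. A forward pathwise representation for linear models with singular covariance is given in \cite{Ku}.

\subsection{Comments on the hypotheses}\label{comments}

Case (a) of Theorem~\ref{th2} cannot be reduced to the criterion of \cite{MNS}, as the following example shows. Take $T=2$, $a=0$, $b=0$, $\rho=0$ and $\sigma_u=(1,\eta(u),0)'$, where $\eta(u)=e^{-1/(u-1)}$ for $u>1$ and $\eta(u)=0$ otherwise. Let $X^3_0=\delta$ have a density on $(0,1)$. Given $\delta$, let $X_0^1,X_0^2$ be independent centred Gaussians with variances $1$ and $\delta^2$.

Given $\delta$, the pair $(X^1_u,X^2_u)$ is Gaussian with some covariance $P_u$, bounded uniformly in $u$ and $\delta$. The variable $\theta_u(X_u)$ is centred Gaussian, and by the Cauchy--Schwarz inequality its variance is
$$
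(1,\eta(u))\,P_u^{-1}\,(1,\eta(u))'\ \ge\ \frac{\eta(u)^2}{\delta^2+\int_0^u\eta^2}=:k(u,\delta)^2 .
$$
For $u>1$ we have $\int_0^u\eta^2\le(u-1)^2\eta(u)^2/2$, so $\int_1^2k(u,\delta)\,du\to\infty$ as $\delta\to0$. Choose the density of $\delta$ so that this integral has infinite mean. For a large fixed $L$, the Cauchy--Schwarz inequality gives $\EE(|\theta_u(X_u)|1_{|X_u|\le L}\mid\delta)\ge k(u,\delta)/2$. Since $|\dv_{\alpha_u}(p_u)|\ge|\theta_u|\,p_u$, we get
$$
\int_1^2\int_{|x|\le L}|\dv_{\alpha_u}(p_u)|\,dx\,du=\infty .
$$
Thus the local integrability required in \cite{HP,MNS} fails. Nevertheless Theorem~\ref{th2}(a) applies on $[0,2]$, and the drift has finite energy along almost every path.

Our results have three limits. First, the necessity of (\ref{D}) concerns representations of the pair $(X,W)$ with finite energy. For Brownian motion started at a point, (\ref{D}) fails at $s=0$, and the reversed process is a bridge of infinite energy. Second, solutions are obtained for $\pi_t$-almost every terminal point, which is all that the smoother involves. Third, we prove uniqueness in law, and leave pathwise uniqueness open in general. If the model is smooth, $\rho=0$, and $\theta$ has a locally bounded version that is locally Lipschitz in $x$ uniformly in $u$, then (\ref{ito}) is pathwise unique and the solution is strong.

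\section{Backward filtrations and scores}\label{tools}

\subsection{A conditional Markov property}

\begin{lem}\label{lem-markov}
Let $u\le v\le t$, and let $F$ be integrable and $\Fa_v$-measurable. Then
$$
\EE(F\mid\Ga_{u,t})=\EE(F\mid\Ga_{u,v}).
$$
Moreover $\Ga_{u,u}=\Ha_u=\bigcap_{v>u}\Ga_{u,v}$ for $u<T$.
\end{lem}

\begin{proof}
We have $\Ga_{u,t}=\Ga_{u,v}\vee\Na_{v,t}$ and $\Ga_{u,v}\subset\Fa_v$. Under $\PP_0$, the field $\Na_{v,t}$ is independent of $\Fa_v$. The ratio $Z_t/Z_v$ is $\Ga_{u,t}$-measurable, so it cancels in Bayes' formula:
$$
\EE(F\mid\Ga_{u,t})=\frac{\EE_0(FZ_v\mid\Ga_{u,t})}{\EE_0(Z_v\mid\Ga_{u,t})}
=\frac{\EE_0(FZ_v\mid\Ga_{u,v})}{\EE_0(Z_v\mid\Ga_{u,v})}=\EE(F\mid\Ga_{u,v}).
$$
The last assertion is Blumenthal's zero-one law under $\PP_0$, for a Brownian motion independent of $\Ha_u$.
\end{proof}

We shall use Stricker's theorem \cite{S}: a semimartingale remains one in any smaller filtration to which it is adapted.

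\subsection{Absolute continuity of the reversed noise}

The next lemma is classical; see \cite[Chapter 7]{LS} and \cite[Theorems III.3.11 and III.5.24]{JS}. We state it in forward time and apply it in backward time.

\begin{lem}\label{lem-gir}
Let $\xi$ be a random variable in a Polish space, and $w$ a continuous $\RR^d$-valued process on a compact interval, starting at $0$.
\begin{enumerate}
\item[(a)] Suppose that $w=B+\int_0^\cdot\vartheta_r\,dr$ in a filtration in which $\xi$ is known at time $0$, where $B$ is a Brownian motion and $\vartheta$ is progressive with $\int|\vartheta|^2<\infty$ almost surely. Then $\Law(\xi,w)\ll\Law(\xi)\otimes\WW$. If $\vartheta_r=F_r(\xi,w)$ for a nonanticipative Borel functional $F$, then $F$ and $\Law(\xi)$ determine $\Law(\xi,w)$.
\item[(b)] Conversely, suppose that $\Law(\xi,w)\ll\Law(\xi)\otimes\WW$. Then the completed filtration generated by $\xi$ and $w$ is right-continuous, and $w$ has a decomposition as in (a) in this filtration. Every local martingale of this filtration is the sum of its initial value and a stochastic integral with respect to $B$.
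\end{enumerate}
\end{lem}

For (a), remove the drift by Girsanov's theorem until its energy reaches $N$. On the event $\{\int|\vartheta|^2<N\}$ this gives absolute continuity, with density $\exp(\int F'dw-\frac12\int|F|^2)$ in the second case. Then let $N\to\infty$.

\begin{lem}\label{lem-D}
Let $w=(W_u-W_t)_{u\in[s,t]}$. Condition (\ref{D}) is equivalent to
\begin{equation}\label{Jac}
\Law(X_t,Y,w)\ \ll\ \Law(X_t,Y)\otimes\WW .
\end{equation}
It is also equivalent to the following: $(X_t,Y,w)\notin N$ almost surely, for every Borel set $N$ whose sections in the variable $w$ are all $\WW$-null. In particular, (\ref{Jac}) is preserved by equivalent changes of probability and by mixtures, and (\ref{D}) does not depend on $b$.
\end{lem}

\begin{proof}
By Fubini's theorem, (\ref{Jac}) implies the statement about sections. Conversely, let $N$ be null for the right side of (\ref{Jac}). The points $(x,y)$ at which its section has positive measure form a $\Law(X_t,Y)$-null set. Removing the part of $N$ above these points leaves a set with null sections, so $(X_t,Y,w)\notin N$ almost surely. We may therefore check (\ref{Jac}) under $\PP_0$.

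Let $\mu_u$ be the conditional law of $X_u$ given $\Ya_u$ under $\PP_0$. Since $Z_u>0$, it is almost surely equivalent to $\pi_u$. Under $\PP_0$, the two sides of (\ref{Jac}) are
$$
(\mu_s\circ X_{s,t}^{-1})(dx)\,\WW(dy)\,\WW(dw)\qquad\text{and}\qquad\mu_t(dx)\,\WW(dy)\,\WW(dw).
$$
The first is absolutely continuous with respect to the second if and only if $\mu_s\circ X_{s,t}^{-1}\ll\mu_t$ almost surely. This is (\ref{D}).
\end{proof}

\subsection{Scores}

Part (a) below is the usual relation between integration by parts and differentiability of a measure \cite{Bo}. Part (b) allows us to handle scores that are not integrable.

\begin{lem}\label{lem-score}
Let $\nu$ be a finite measure and $U$ a Lipschitz vector field.
\begin{enumerate}
\item[(a)] If $\theta\in L^1_{\rm loc}(\nu)$ and $\nu(\partial_Uf)=-\nu(\theta f)$ for all $f\in C_c^\infty$, then $\theta$ is the score of $\nu$ along $U$.
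\item[(b)] Let $h$ be a Borel function with $0<h\le1$. If $h\nu$ and $h^2\nu$ have scores $\theta_1$ and $\theta_2$ along $U$, then $\nu$ has score $2\theta_1-\theta_2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The definition (\ref{score}) is local. Multiplying $\nu$ by a smooth cutoff, we may assume $\theta\in L^1(\nu)$. Let $U_N$ be mollifications of $U$, with flows $\phi^N$. For $f\in C_c^\infty$, the function $f_\delta=f\circ\phi^N_{-\delta}$ satisfies $\partial_\delta f_\delta=-\partial_{U_N}f_\delta$, and its gradient is bounded uniformly in $N$. Hence
$$
\nu(f_\epsilon)-\nu(f)=\int_0^\epsilon\nu(\theta f_\delta)\,d\delta+O(\|U_N-U\|_\infty).
$$
Letting $N\to\infty$ gives
$$
\nu^\epsilon-\nu=\int_0^\epsilon(\theta\nu)^\delta\,d\delta .
$$
In particular $\nu^\delta\to\nu$ in total variation. For $g$ continuous with compact support, it follows that $(g\nu)^\delta=(g\circ\phi_\delta)\,\nu^\delta\to g\nu$ in total variation. Such functions are dense in $L^1(\nu)$, and pushing forward by a homeomorphism preserves the total variation norm, so $(\theta\nu)^\delta\to\theta\nu$ as well. Thus $(\nu^\epsilon-\nu)/\epsilon\to\theta\nu$ in total variation. Taking absolutely continuous parts proves (a).

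(b) The measures $\nu$, $h\nu$ and $h^2\nu$ are equivalent, and $R_\epsilon^{h^j\nu}=(h\circ\phi_\epsilon/h)^j\,R^\nu_\epsilon$. Therefore
$$
R^\nu_\epsilon\,R_\epsilon^{h^2\nu}=(R_\epsilon^{h\nu})^2 .
$$
Insert $R_\epsilon^{h^j\nu}=1+\epsilon\theta_j+o(\epsilon)$, which holds in $\nu$-measure.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Theorem~\ref{th1}}\label{pf1}

By (\ref{fields}), the backward filtration $(\Ga_{u,t})_u$ is generated by $\xi=(X_t,Y)$ and $w_u=W_u-W_t$. Lemmas~\ref{lem-gir} and~\ref{lem-D} show that (i) and (ii) are equivalent and do not depend on $b$. If (iii) holds, Lemma~\ref{lem-gir}(a), applied for each $(x,y)$, gives (\ref{Jac}) and hence (i). From now on we assume (i) and (ii).

\medskip\noindent\emph{Step 1: the drift depends only on the present state and the past observations.}
Fix $v\in(s,t]$, and compare the backward filtrations $(\Ga_{u,v})$ and $(\Ga_{u,t})$ for $u\in[s,v]$. Lemma~\ref{lem-markov} gives $\Ga_{u,v}=\Ga_{u,t}\cap\Fa_v$, so the smaller filtration is also right-continuous. The same lemma shows that every martingale of the smaller filtration is a martingale of the larger one.

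The process $W_u-W_v$ is adapted to the smaller filtration. By Stricker's theorem it is a continuous semimartingale there, and its canonical decomposition is also a decomposition in the larger filtration. By uniqueness, this decomposition is the one given by (\ref{decomp}). Hence
\begin{equation}\label{local}
\int_u^v\vartheta_r\,dr\quad\text{is $\Ga_{u,v}$-measurable whenever }s\le u\le v\le t .
\end{equation}
For almost every $u$ we have $\vartheta_u=\lim_NN\int_u^{u+1/N}\vartheta_r\,dr$ almost surely. By (\ref{local}) and Lemma~\ref{lem-markov}, $\vartheta_u$ is $\Ha_u$-measurable for almost every $u$.

If $\zeta$ is integrable for $du\otimes\PP$, its conditional expectation given $(u,X_u,Y_{\cdot\wedge u})$ has the form $\overline\zeta_u(X_u)$. Here $\overline\zeta$ is a Borel function of $(u,x,Y_{\cdot\wedge u})$, and $\overline\zeta_u(X_u)=\EE(\zeta_u\mid\Ha_u)$ for almost every $u$. Applying this to $\arctan\vartheta^k$, we find a Borel function $\theta$ with
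$$
\vartheta_u=\theta_u(X_u)\qquad du\otimes\PP\text{-almost everywhere.}
$$
We must show that $\theta$ is the score of the filter.

\medskip\noindent\emph{Step 2: a weight that restores integrability.}
Put
$$
A_u=\int_s^u|\vartheta_r|^2\,dr,\qquad h_u=\EE(e^{-A_u}\mid\Ha_u)\in(0,1].
$$
By Step 1, $A_u$ is $\Fa_u$-measurable. Also $A_t-A_u$ is $\Ga_{u,t}$-measurable. Lemma~\ref{lem-markov} with $v=u$ therefore gives
$$
h_u=\EE(e^{-A_u}\mid\Ga_{u,t})=e^{A_t-A_u}\,\EE(e^{-A_t}\mid\Ga_{u,t}).
$$
The last factor is a backward martingale. By Lemma~\ref{lem-gir}(b) and It\^o's formula, $h$ has a continuous version, and for some progressive process $\zeta$,
\begin{align*}
h_u&=h_t+\int_u^th_r|\vartheta_r|^2\,dr+\int_u^t\zeta_r'\,\bd\Wa_r,\\
h_u^2&=h_t^2+\int_u^t\big(2h_r^2|\vartheta_r|^2+|\zeta_r|^2\big)\,dr+\int_u^t2h_r\zeta_r'\,\bd\Wa_r .
\end{align*}
Since $0\le h\le1$, localizing the second identity gives
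\begin{equation}\label{energy}
\EE\int_s^t\big(2h_r^2|\vartheta_r|^2+|\zeta_r|^2\big)\,dr\le1 .
\end{equation}
Let $g=h^j$ with $j\in\{1,2\}$, and put $z=jh^{j-1}\zeta$. In both cases
$$
g_u=g_t+\int_u^t\kappa_r\,dr+\int_u^tz_r'\,\bd\Wa_r,\qquad\kappa\ge0 .
$$
By (\ref{energy}), $z$ and $g\vartheta$ belong to $L^2(dr\otimes\PP)$. The last display at $u=s$ then shows that $\int_s^t\kappa_r\,dr\in L^2(\PP)$.

\medskip\noindent\emph{Step 3: integration by parts for the weighted filters.}
Fix $k$, a function $f\in C_c^\infty$, an interval $[u,v]\subset[s,t]$, and a bounded $\Ya_u$-measurable variable $G$. For a partition $u=r_0<\dots<r_N=v$ of mesh $\Delta$, consider
$$
S=\sum_i\EE\Big(G\,g_{r_i}\,f(X_{r_{i+1}})\,(W^k_{r_{i+1}}-W^k_{r_i})\Big).
$$
We compute the limit of $S$ as $\Delta\to0$ in two ways.

In forward time, $Gg_{r_i}$ is $\Fa_{r_i}$-measurable. Under $\PP$, $f(X)$ is an It\^o process with bounded coefficients, because $f$ has compact support and $b$ is locally bounded. Its covariation with $W^k$ has density $\partial_{\sigma^k}f(X)$. Thus
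\begin{equation}\label{fwd}
S=\sum_i\EE\Big(Gg_{r_i}\int_{r_i}^{r_{i+1}}\partial_{\sigma^k_r}f(X_r)\,dr\Big)+O(\Delta^{1/2})
\ \longrightarrow\ \EE\Big(G\int_u^vg_r\,\partial_{\sigma_r^k}f(X_r)\,dr\Big).
\end{equation}

In backward time, $Gf(X_{r_{i+1}})$ is $\Ga_{r_{i+1},t}$-measurable. Apply the product rule to $g_r\,(W^k_r-W^k_{r_{i+1}})$ and use (\ref{decomp}). The stochastic integrals that arise are true martingales, since $g$ is bounded and both $\sup|W|$ and $(\int|z|^2)^{1/2}$ are in $L^2$. We obtain
$$
S=-\sum_i\EE\Big(Gf(X_{r_{i+1}})\int_{r_i}^{r_{i+1}}\big(g_r\vartheta_r^k+z^k_r+\kappa_r(W^k_r-W^k_{r_{i+1}})\big)\,dr\Big).
$$
The terms containing $\kappa$ contribute at most
$$
\|G\|_\infty\,\|f\|_\infty\ \Big\|\sup_{|r-r'|\le\Delta}|W_r-W_{r'}|\Big\|_{L^2}\ \Big\|\int_s^t\kappa_r\,dr\Big\|_{L^2}\ \longrightarrow\ 0 .
$$
Dominated convergence applies to the other terms. Comparing with (\ref{fwd}) gives
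$$
\EE\Big(G\int_u^v\big(g_r\,\partial_{\sigma^k_r}f(X_r)+f(X_r)(g_r\vartheta^k_r+z^k_r)\big)\,dr\Big)=0 .
$$
Since $u,v,G$ are arbitrary, a monotone class argument shows that the integrand has zero conditional expectation given $\Ya_r$ for almost every $r$.

Write $h_r=\overline h_r(X_r)$, choosing $\overline h$ with values in $(0,1]$, and let $\overline\zeta$ be as in Step 1. Use a countable family of functions $f$ that is dense in $C^1_c$. We conclude that, for almost every $(r,\omega)$, all $f\in C_c^\infty$ and $j=1,2$,
$$
\pi_r\big(\overline h_r^{\,j}\,\partial_{\sigma^k_r}f\big)
=-\pi_r\Big(\overline h_r^{\,j}\,f\,\big(\theta^k_r+j\,\overline\zeta^{\,k}_r/\,\overline h_r\big)\Big).
$$
By (\ref{energy}), the coefficient of $f$ on the right is $\pi_r$-integrable. Lemma~\ref{lem-score}(a) shows that $\overline h_r^{\,j}\pi_r$ has score $\theta^k_r+j\overline\zeta^{\,k}_r/\overline h_r$ along $\sigma^k_r$. By Lemma~\ref{lem-score}(b), $\pi_r$ has score
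$$
2\big(\theta^k_r+\overline\zeta^{\,k}_r/\,\overline h_r\big)-\big(\theta^k_r+2\overline\zeta^{\,k}_r/\,\overline h_r\big)=\theta^k_r .
$$

\medskip\noindent\emph{Step 4: existence and uniqueness.}
Let $\theta$ be any Borel version of the score. We still have $\vartheta_u=\theta_u(X_u)$ almost everywhere. Also $X_u=X_{u,t}^{-1}(X_t;w,Y)$, so (\ref{decomp}) is the system (\ref{system}) with $(x,y)=(X_t,Y)$.

The pair $(X_t,Y)$ generates the initial $\sigma$-field of the backward filtration. The martingale property of $\Wa$ amounts to countably many identities, so $\Wa$ remains a backward Brownian motion under almost every conditional law given $(X_t,Y)$. This proves (iii).

For fixed $(x,y)$, the drift in (\ref{system}) is the nonanticipative functional $\theta_v(X_{v,t}^{-1}(x;w,y))$ of $w$. By Lemma~\ref{lem-gir}(a), all finite energy solutions have the same law. \qed

\subsection{Proofs of Corollaries~\ref{cor-transport} and~\ref{cor-ito}}\label{pfcor}

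By (\ref{local}), statement (ii) of Theorem~\ref{th1} holds with any $u\in(s,t]$ in place of $t$. Lemma~\ref{lem-markov} and statement (iii) on $[s,u]$ then give, for bounded Borel $f$,
$$
\EE(f(X_s)\mid\Ga_{u,t})=\EE(f(X_s)\mid\Ha_u)=\Ka_{u,s}(f)(X_u).
$$
Conditioning on $\Ya_t\subset\Ga_{u,t}$ proves Corollary~\ref{cor-transport}.

In a smooth model, a right-endpoint integral is the forward It\^o integral plus the covariation. Hence
$$
\int_u^t\sigma(X)\,\bd W+\int_u^t\rho(X)\,\bd Y=\int_u^t\sigma(X)\,dW+\int_u^t\rho(X)\,dY+\int_u^tc(X)\,dv .
$$
By (\ref{decomp}), $\bd W=-\theta(X)\,dv-\bd\Wa$. Substituting both identities into (\ref{model}) gives (\ref{ito}).

If $\rho=0$, the inverse flow $\Xa_u=X_{u,t}^{-1}(x)$ is the pathwise unique solution of the backward It\^o equation
$$
\Xa_u=x+\int_u^t(c-a)(\Xa_v)\,dv-\int_u^t\sigma(\Xa_v)\,\bd W_v ;
$$
see \cite[Chapter 4]{K}. Given a finite energy solution of either (\ref{system}) or (\ref{ito}), define $w$ by the first equation of (\ref{system}). Remove its drift by Girsanov's theorem until the energy reaches $N$. Up to that time, each of the two equations says that $\Xa$ solves the last display driven by $w$. Letting $N\to\infty$ proves their equivalence.

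Finally, if $p$ is a positive, locally Lipschitz density, then $\theta^k=p^{-1}\dv(p\sigma^k)$ by Lemma~\ref{lem-score}(a). The product rule gives
$$
p^{-1}\dv_\alpha(p)=\sum_k\big(\sigma^k\theta^k+\partial_{\sigma^k}\sigma^k\big)=\sigma\theta+c .
$$
\qed

\subsection{Proof of Theorem~\ref{th2}}\label{pf2}

By Lemma~\ref{lem-D} we may work under $\PP_0$.

\medskip\noindent\emph{Case (a).}
Almost surely, $X_{s,t}$ maps absolutely continuous measures to absolutely continuous measures. In a smooth model this holds because $X_{s,t}$ is a diffeomorphism. For Lipschitz coefficients, Bouleau and Hirsch \cite{BH} proved that the flow belongs almost surely to $W^{1,\ell}_{\rm loc}$ for every finite $\ell$, with a gradient that is invertible almost everywhere. The claim then follows from the area formula.

If $\pi_s\ll\lambda$, the expression for the law in the proof of Lemma~\ref{lem-D} now gives
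$$
\Law(X_t,Y,w)\ll\lambda\otimes\WW\otimes\WW .
$$
So no set with null sections is charged, and (\ref{D}) holds. If $X_0$ has a density, then $\mu_s$ is a mixture of absolutely continuous measures, so $\pi_s\ll\lambda$ for every $s$.

\medskip\noindent\emph{Case (b).}
The idea is to imitate a perturbation of the noise after time $s$ by a perturbation before time $s$. Since (\ref{Jac}) is preserved by mixtures, we may assume that $X_0=x_0$ is deterministic. Put $q=q(x_0)$.

Let $e_i$ be the $i$-th elementary symmetric function of the eigenvalues of $C_s$, with $e_0=1$. Put
$$
e=e_q>0,\qquad M=\sum_{i=0}^{q-1}(-1)^i\,e_{q-1-i}\,C_s^{\,i}.
$$
Both are polynomials in the entries of $C_s$. The Cayley--Hamilton theorem on $\Ran C_s$ gives $C_sMx=e\,x$ for $x\in\Ran C_s$.

Let $U^k_u=J_u^{-1}\sigma_u^k(X_u)$. By continuity in $u$, we have $U^k_u\in\Ran C_t$ for all $u\le t$. Also $\Ran C_s\subset\Ran C_t$, and the ranks are equal. Therefore
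\begin{equation}\label{adj}
C_sM\,U^k_u=e\,U^k_u,\qquad s\le u\le t .
\end{equation}

Let $D$ be the Malliavin derivative in the directions of $W$, and let $\delta$ be its adjoint. We use the following standard facts \cite[Sections 1.5, 2.2 and 2.3]{N}. The variables $X_u,J_u,J_u^{-1}$ belong to all the Malliavin--Sobolev spaces, with norms bounded in $u$. The operator $\delta$ is continuous between these spaces. Finally, $D^k_uX_t=J_tU_u^k$ for $u\le t$.

For $u\in[s,t]$ define the random element $\ell^k_u$ of $L^2([0,t];\RR^d)$ by
$$
\ell_u^k(r)=1_{r\le s}\,\big(J_r^{-1}\sigma_r(X_r)\big)'\,M\,U^k_u .
$$
By (\ref{adj}), $\langle DX_t,\ell^k_u\rangle=J_tC_sMU^k_u=e\,D^k_uX_t$.

Fix $s\le u_0<u_1\le t$. Let $G$ be a smooth function, bounded with bounded derivatives, of $X_t$, of finitely many values of $Y$ on $[0,t]$, and of finitely many increments of $W$ within $[u_1,t]$. For $u\in(u_0,u_1)$, only the argument $X_t$ contributes to $D^k_uG$ and to $\langle DG,\ell^k_u\rangle$. Hence $\langle DG,\ell_u^k\rangle=e\,D^k_uG$. Also $D_ue=0$, because $e$ is $\Fa_s$-measurable. Integrating by parts twice gives
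\begin{equation}\label{ibp}
\EE_0\big(e^4G\,(W^k_{u_1}-W^k_{u_0})\big)=\int_{u_0}^{u_1}\EE_0\big(e^4D^k_uG\big)\,du
=\int_{u_0}^{u_1}\EE_0\big(G\,\delta(e^3\ell^k_u)\big)\,du .
\end{equation}
Put
$$
\gamma^k_u=e^{-4}\,\delta(e^3\ell^k_u)=e^{-2}\big(e\,\delta(\ell^k_u)-3\langle De,\ell^k_u\rangle\big).
$$
Then $\sup_u\EE_0(e^4|\gamma_u|^2)<\infty$. No negative moment of $e$ is needed.

Let $\PP_1$ be the probability proportional to $e^4\,\PP_0$. It is equivalent to $\PP_0$. The variables $G$ generate $\Ga_{u_1,t}$, so (\ref{ibp}) reads
$$
\EE_1\Big(W_{u_1}-W_{u_0}-\int_{u_0}^{u_1}\gamma_u\,du\ \Big|\ \Ga_{u_1,t}\Big)=0 .
$$
Let $\vartheta_u$ be a progressive version of $-\EE_1(\gamma_u\mid\Ga_{u,t})$. It is square integrable for $du\otimes\PP_1$, and $W_u-W_t-\int_u^t\vartheta_v\,dv$ is a continuous backward martingale under $\PP_1$. This martingale has the quadratic variation of $W$, so it is a Brownian motion by L\'evy's theorem. Lemma~\ref{lem-gir}(a) gives (\ref{Jac}) under $\PP_1$, and Lemma~\ref{lem-D} gives (\ref{D}).

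\medskip\noindent\emph{Case (c).}
Again fix $X_0=x_0$. We show that $\Ran C_u=\Ia(x_0)$ almost surely for every $u>0$, so that case (b) applies.

For a smooth time-dependent vector field $H$, put $\widehat H_u=J_u^{-1}H_u(X_u)$. It\^o's formula gives
\begin{equation}\label{bracket}
d\widehat H=\widehat{\mathcal DH}\,du+\sum_k\widehat{[\sigma^k,H]}\,dW^k+\sum_j\widehat{[\rho^j,H]}\,dY^j ,
\end{equation}
where
$$
\mathcal DH=\partial_tH+[a-c/2,H]+\frac12\sum_U[U,[U,H]]
$$
and $U$ runs over the columns of $\sigma$ and $\rho$. The space $\Ran C_u$ is spanned by the vectors $\widehat{\sigma^k}_r$ with $r\le u$.

The inclusion $\Ia(x_0)\subset\Ran C_u$ follows from Bismut's argument \cite{Bi}. By Blumenthal's law, $\bigcap_{u>0}\Ran C_u$ is a deterministic space $\mathcal S$. There is a stopping time $\tau>0$ such that $\Ran C_u=\mathcal S$ for $0<u<\tau$. Fix $l\perp\mathcal S$, and consider the fields $H$ for which $l'\widehat H=0$ on $[0,\tau)$ almost surely. They form a vector space containing the $\sigma^k$. By (\ref{bracket}) and uniqueness of the semimartingale decomposition, this space is stable under $[U,\cdot\,]$ and $\mathcal D$. It therefore contains $\Ia$. At $u=0$ we get $l\perp\Ia(x_0)$, so $\Ia(x_0)\subset\mathcal S$. This settles the case $\Ia(x_0)=\RR^m$.

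Now let the coefficients be analytic, and let $Q=[0,T]\times[-L,L]^m$ with $L>|x_0|$. By Frisch's theorem \cite{Fr}, the ring of germs of real-analytic functions along $Q$ is Noetherian. Hence there are $H^1,\dots,H^N\in\Ia$ such that every element of $\Ia$ is, on $Q$, a combination of the $H^i$ with bounded coefficients.

Fix $l\perp\Ia(x_0)$. By (\ref{bracket}), until $X$ leaves the cube, the vector $(l'\widehat{H^i})_i$ solves a homogeneous linear stochastic equation with bounded adapted coefficients. It starts at $0$, so it vanishes. In particular $l'\widehat{\sigma^k}=0$ up to the exit time. Letting $L\to\infty$ gives $\Ran C_u\subset\Ia(x_0)$. \qed

\subsection{Proof of Theorem~\ref{th3}}\label{pf3}

We let the second coordinate record, as separate digits, rounded values of the first coordinate at a dense sequence of times. Smoothness forces the rounding functions to have transition zones. We make these so small that the Brownian path is likely to miss all of them.

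\medskip\noindent\emph{Construction.}
Let $(t_k)_{k\ge1}$ be a dense sequence of distinct points of $(0,1)$. Let $S_k=2^{-k}\mathbb Z\cap[-k,k]$, and let $n_k$ be its cardinality. Almost surely $W_{t_k}\notin S_k$. By continuity of $W$, we can choose $\delta_k>0$ and an open interval $I_k\subset(0,1)$ containing $t_k$ such that
$$
\PP\big(\operatorname{dist}(W_u,S_k)<\delta_k\text{ for some }u\in I_k\big)\le\varepsilon2^{-k}.
$$
Let $\Omega_0$ be the event that none of these events occurs. Then $\PP(\Omega_0)\ge1-\varepsilon$.

Let $\chi$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, with $\chi'>0$ on $(-1,1)$. Let $\eta_k\ge0$ be smooth, positive exactly on $I_k$, with integral $1$. Put
$$
\psi_k(x)=\sum_{z\in S_k}\chi\Big(\frac{x-z}{\delta_k}\Big),\qquad
\varphi(u,x)=\sum_{k\ge1}\beta_k\,\eta_k(u)\,\psi_k(x).
$$
With $M_k=\prod_{i\le k}(n_i+1)$, choose the constants $\beta_k>0$ inductively, so small that
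\begin{equation}\label{small}
\beta_k\le2^{-k},\qquad\beta_k\|\eta_k\psi_k\|_{C^k}\le2^{-k},\qquad M_k\sum_{j>k}n_j\beta_j\le\beta_k .
\end{equation}
Then $\varphi$ and all its derivatives are bounded.

Let $\Lambda$ be the compact set of sums $\sum_k\beta_kN_k$ with integers $0\le N_k\le n_k$. By (\ref{small}), it is covered by $M_k$ intervals of length $\beta_k/M_k$, so it is Lebesgue-null. If two digit sequences first differ at index $k$, their sums differ by at least $\beta_k-\beta_k/M_k>0$. So the digits $N_k$ are uniquely determined, and they are continuous functions on $\Lambda$.

\medskip\noindent\emph{The state at time $1$.}
On $\Omega_0$, the function $\psi_k(W_u)$ is constant on $I_k$. Its value is the number $N_k$ of points of $S_k$ below $W_{t_k}$. Hence $X_1^2=\sum_k\beta_kN_k\in\Lambda$. As soon as $k>\sup_{u\le1}|W_u|$, we have
$$
\big|W_{t_k}-(2^{-k}N_k-k)\big|\le2^{-k}.
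$$
Every $u\in[0,1]$ is the limit of a subsequence of $(t_k)$, and $W$ is continuous. So there is a Borel map $\Gamma$ with $(X_u)_{u\le1}=\Gamma(X_1^2)$ on $\Omega_0$.

The Malliavin derivative of $X_1^2$ is
$$
D_rX^2_1=\int_r^1\partial_x\varphi(u,W_u)\,du .
$$
Every term of $\partial_x\varphi$ is nonnegative. Off $\Omega_0$, some term is positive along the path on an interval of times, so $DX_1^2\ne0$. By the Bouleau--Hirsch criterion \cite[Section 2.1]{N}, the law of a Malliavin differentiable real variable, restricted to the event where its derivative is nonzero, is absolutely continuous. Since $\Lambda$ is null,
$$
\Omega_0=\{X_1^2\in\Lambda\}\quad\text{almost surely.}
$$

\medskip\noindent\emph{The state at time $t$.}
Write $X_1^2=\Xi(X_t,W^+)$, where $W^+=(W_u-W_t)_{u\in[t,1]}$ is independent of $\Fa_t$. Put
$$
E_t=\{x:\ \PP(\Xi(x,W^+)\in\Lambda)>0\}.
$$
Then $\PP(X_t\in E_t)\ge\PP(\Omega_0)\ge1-\varepsilon$.

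Condition on $X_t=x$, for almost any $x\in E_t$. The past $(X_u)_{u\le t}$ is independent of $W^+$. On the event $\{\Xi(x,W^+)\in\Lambda\}$, which depends only on $W^+$ and has positive probability, the past equals the restriction of $\Gamma(\Xi(x,W^+))$ to $[0,t]$. By Fubini's theorem the past is almost surely constant. Its conditional law is therefore a Dirac mass, whose location defines the Borel map $\Gamma_t(x)$.

\medskip\noindent\emph{No backward semimartingale exists.}
Since $\rho=0$ and $Z_t>0$, for almost every observation path the conditional law of $(X_u)_{u\le t}$ is equivalent to its unconditional law. Fix such a path, and suppose that $\Xa$ is a backward semimartingale as in the statement.

The event $\{\Xa_t\in E_t\}$ has positive probability and is known at the starting time $t$. On this event $\Xa_u=\Gamma_t(\Xa_t)_u$ almost surely for each $u\in[s,t]$, and hence for all such $u$ by continuity. So $1_{E_t}(\Xa_t)\,\Xa^1$ is a continuous semimartingale adapted to the constant filtration $\sigma(\Xa_t)$. By Stricker's theorem it has finite variation. But for $\pi_t$-almost every $x\in E_t$, the first coordinate of $\Gamma_t(x)$ has infinite variation on $[s,t]$, as Brownian paths do. This is a contradiction.

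The same argument, applied to $X^1=W$ in the filtration $(\Ga_{u,t})$, shows that statement (ii) of Theorem~\ref{th1} fails. Hence (\ref{D}) fails. \qed

\end{document}
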